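\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\val}{val}

\numberwithin{equation}{subsection}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\bir}{\dashrightarrow}

\title{Limits of valuations and infinite sequences of flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a compactness theorem for divisors of bounded log discrepancy. We use it to reduce termination of klt flips, in every dimension, to the behaviour of one divisor at a time.
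\end{abstract}

\maketitle
\tableofcontents

\section{\bf Introduction}

All varieties are complex, and all pairs are projective. This paper removes a large part of the ACC conjecture for minimal log discrepancies from Shokurov's approach to termination of flips.

Birkar's bounded toroidal and toric models \cite{B1} were built for the conjectures of Shokurov and M$^{\rm c}$Kernan on singularities in Fano fibrations, proved in \cite{B2}. These belong to a group of conjectures which predict that control of log discrepancies gives control of everything else. Two more of them have been settled in recent preprints: boundedness of klt complements \cite{O1}, and lower semicontinuity of minimal log discrepancies \cite{L}. The main one left is the ascending chain condition (ACC). Its importance comes from Shokurov's theorem \cite{S} that the ACC and lower semicontinuity together imply termination of flips. Termination of arbitrary sequences of flips has been obtained for fourfolds \cite{O2} and for klt pairs with big boundary \cite{H}, and it is open in general.

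We have not been able to prove the ACC or termination, and neither is claimed here. What we prove is that, along a sequence of flips, the ACC holds automatically outside a finite set of divisors. It follows that a counterexample to termination would be visible on a single divisor.
\bigskip

{\textbf{\sffamily{Infinite sequences of flips.}}}
Consider a sequence of flips of klt pairs
\[
(X_1,B_1)\bir (X_2,B_2)\bir \cdots. \tag{$*$}
\]
Let $Z_i\subset X_i$ be the flipping locus. Let $a_i$ be the least log discrepancy with respect to $(X_i,B_i)$ of a prime divisor whose centre lies in $Z_i$. If $(*)$ is infinite, put $a=\liminf a_i$. See Section 2 for definitions.

\begin{thm}\label{t-main}
Assume that $(*)$ is infinite, and let $d=\dim X_1$. Then $a\le d$. Moreover, there exist a finite set $\cF$ of prime divisors over $X_1$, a divisor $E\in\cF$, and an infinite set $I\subseteq \N$ such that
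\begin{enumerate}
\item for $i\gg0$, every prime divisor $F$ with centre in $Z_i$ and with $a(F,X_i,B_i)<a$ belongs to $\cF$,
\item for $i\in I$, the centre of $E$ lies in $Z_i$ and $a(E,X_i,B_i)=a_i$, and
\item the numbers $a(E,X_i,B_i)$, $i\in I$, are strictly increasing with limit $a$.
\end{enumerate}
\end{thm}

Termination can therefore be tested divisor by divisor. In the next result no uniformity in $E$ is needed, and nothing is assumed about the singularities away from the centre of $E$.

\begin{cor}\label{c-criteria}
Let $d=\dim X_1$. The sequence $(*)$ is finite provided that each prime divisor $E$ over $X_1$ with $a(E,X_i,B_i)<d$ for all $i$ satisfies at least one of the following:
\begin{enumerate}
\item the centre of $E$ lies in $Z_i$ for only finitely many $i$;
\item $B_1$ is a $\Q$-divisor, and the Cartier index of $K_{X_i}+B_i$ at the generic point of the centre of $E$ is bounded independently of $i$;
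\item $B_1$ is a $\Q$-divisor, and the centre of $E$ on $X_i$ contains a closed point $x_i$ such that the normalised volumes of $x_i\in (X_i,B_i)$ are bounded away from zero;
\item the centre of $E$ on $X_i$ has codimension at most two for $i\gg0$.
\end{enumerate}
\end{cor}

We also obtain a weaker hypothesis in Shokurov's theorem.

\begin{cor}\label{c-weak-acc}
Let $d\in\N$. Assume that there is no sequence of $d$-dimensional klt pairs $(Y_i,\Delta_i)$ and points $\eta_i\in Y_i$, not necessarily closed, such that
\begin{itemize}
\item the coefficients of the $\Delta_i$ lie in a fixed finite set,
\item the numbers $\mld_{\eta_i}(Y_i,\Delta_i)$ are strictly increasing, with limit $a$, and
\item the number of prime divisors with centre $\overline{\{\eta_i\}}$ and log discrepancy less than $a$ is bounded independently of $i$.
\end{itemize}
Then every sequence of flips of $d$-dimensional klt pairs is finite.
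\end{cor}

Without the third condition this is Shokurov's theorem combined with \cite{L}. The closest earlier refinement is due to Han and Liu \cite{HL}. They reduce termination to lower semicontinuity for terminal pairs and the ACC for terminal and exceptionally non-canonical pairs. When $a\le 1$, Theorem \ref{t-main}(1) follows from the classical finiteness of exceptional divisors of log discrepancy less than one, and in this range \cite{HL} is sharper than our result. The new case is that of large $a$. Here \cite{HL} needs the ACC for all terminal pairs, and counting arguments break down: once $a>2$, every $X_i$ has infinitely many exceptional divisors of log discrepancy less than $a$.
\bigskip

{\textbf{\sffamily{Limits of valuations.}}}
Divisors of bounded log discrepancy do not form a bounded family, as one sees by blowing up curves of growing degree in $\PP^3$. So they cannot be placed on bounded models of the kind constructed in \cite{B1}. We use the following substitute.

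\begin{thm}\label{t-limit}
Let $(X,B)$ be a klt pair. Let $E_1,E_2,\dots$ be distinct prime divisors over $X$ with $a(E_k,X,B)$ bounded from above. After passing to a subsequence, there exist a valuation $w$, divisorial or trivial, and an integer $e\ge1$ with the following property. For every pair $(X',B')$ with $\C(X')=\C(X)$ and every proper closed subset $Z\subset X'$, if $k\gg0$, then
\begin{enumerate}
\item $a(E_k,X',B')=a(w,X',B')+e$, and
\item the centre of $E_k$ on $X'$ lies in $Z$ iff the centre of $w$ lies in $Z$.
\end{enumerate}
\end{thm}

The point is that the same $w$ and $e$ work on all birational models, although how large $k$ must be depends on the model. For example, the blowups of infinitely many points of a line in $\PP^3$ converge to the blowup of the line, with $e=1$. The blowups of Zariski dense curves converge to the trivial valuation, with $e=2$.

Theorem \ref{t-limit} is applied as follows. If infinitely many divisors were flipped at levels below $a$, their limit would lie below $a-1$. It would then be too low to be flipped, and this forces the approximating divisors not to be flipped either.

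The proof of Theorem \ref{t-limit} uses the correspondence between valuations and cylinders in arc spaces \cite{ELM}\cite{dFEI}. The way the limit is taken is in the spirit of the generic limits of ideals in \cite{dFM}\cite{K}. The argument with cycles in Section 5 is Shokurov's \cite{S}. We include it because we need it without the ACC hypothesis. Lower semicontinuity \cite{L} is used only in Section 5.

\section{\bf Preliminaries}

\subsection{Pairs and valuations}
A \emph{pair} $(X,B)$ is a normal projective variety $X$ with an $\R$-divisor $B\ge0$ such that $K_X+B$ is $\R$-Cartier. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$, and we identify divisors which define the same valuation.

A \emph{divisorial valuation} is a valuation $v=q\ord_E$ with $q$ a positive integer. We put $a(v,X,B)=q\,a(E,X,B)$. The trivial valuation has log discrepancy $0$ and centre $X$. A valuation $v$ can be evaluated on $\R$-Cartier divisors and on non-zero ideal sheaves. Its centre lies in a proper closed subset $Z$ iff $v(\mathcal I_Z)>0$.

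\begin{lem}\label{l-discrete}
Let $(X,B)$ be a klt pair and $W\to X$ a log resolution. There is an $\epsilon>0$ such that
\[
a(v,X,B)\ge \epsilon\, a(v,W,0)
\]
for every divisorial valuation $v$. For each $t\in\R$, the log discrepancies of $(X,B)$ take only finitely many values $\le t$.
\end{lem}
\begin{proof}
Write the pullback of $K_X+B$ as $K_W+\sum b_jS_j$, where $\sum S_j$ has simple normal crossings. Choose $\epsilon\in(0,1)$ with $b_j\le 1-\epsilon$ for all $j$. As $(W,\sum S_j)$ is lc, we have $\sum v(S_j)\le a(v,W,0)$. So
\[
a(v,X,B)=a(v,W,0)-\sum b_jv(S_j)\ge \epsilon\, a(v,W,0).
\]
If the left hand side is at most $t$, then $a(v,W,0)$ and the $v(S_j)$ are integers in $[0,t/\epsilon]$. This leaves finitely many possibilities for $a(v,X,B)$.
\end{proof}

\begin{lem}\label{l-functions}
Let $v_k,w$ be divisorial or trivial valuations of a function field $K$. Assume that for each $\phi\in K^*$ we have $v_k(\phi)=w(\phi)$ for $k\gg0$. Let $Y$ be a normal projective variety with function field $K$, let $D$ be an $\R$-Cartier divisor on $Y$, and let $\mathcal I\neq0$ be an ideal sheaf on $Y$. Then $v_k(D)=w(D)$ and $v_k(\mathcal I)=w(\mathcal I)$ for $k\gg0$.
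\end{lem}
\begin{proof}
Let $H$ be a Cartier divisor such that $\cO_Y(H)\subset K$ is generated by global sections $\phi_1,\dots,\phi_n\in K^*$. Then $v(H)=-\min_j v(\phi_j)$ for every valuation $v$, so $v_k(H)=w(H)$ for $k\gg0$. This proves the claim for $D$, which is an $\R$-linear combination of such divisors.

Next choose $H$ as above so that $\mathcal I\cdot\cO_Y(H)$ is also generated by global sections, say $\psi_1,\dots,\psi_m$. Then $v(\mathcal I)=v(H)+\min_j v(\psi_j)$ for every $v$, which proves the claim for $\mathcal I$.
\end{proof}

\subsection{Flips}\label{ss-flips}
A \emph{flip} $(X,B)\bir(X^+,B^+)$ is given by small birational projective morphisms $f\colon X\to V$ and $f^+\colon X^+\to V$ onto a normal projective variety. We require that $f$ is not an isomorphism, $B^+$ is the birational transform of $B$, $-(K_X+B)$ is ample over $V$, and $K_{X^+}+B^+$ is ample over $V$. We do not assume $\Q$-factoriality or extremality.

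Let $T\subset V$ be the closed set over which $f$ or $f^+$ fails to be an isomorphism. The \emph{flipping locus} is $Z=f^{-1}T$, and the \emph{flipped locus} is $Z^+=(f^+)^{-1}T$. The two pairs are isomorphic outside these loci. By the negativity lemma \cite[Lemma 3.38]{KM}, every divisorial valuation $v$ satisfies
\[
a(v,X,B)\le a(v,X^+,B^+),
\]
and the following are equivalent:
\begin{itemize}
\item the inequality is strict,
\item the centre of $v$ on $X$ lies in $Z$,
\item the centre of $v$ on $X^+$ lies in $Z^+$.
\end{itemize}

For the sequence $(*)$ we abbreviate $a(v,X_i,B_i)$ to $A_i(v)$. We say that $v$ is \emph{flipped at step $i$} if its centre on $X_i$ lies in $Z_i$. In that case $A_i(v)\ge a_i$ and $A_{i+1}(v)>A_i(v)$. Otherwise $A_{i+1}(v)=A_i(v)$. The trivial valuation is never flipped. By Lemma \ref{l-discrete}, each $a_i$ is attained by a prime divisor.

\subsection{Minimal log discrepancies}\label{ss-mld}
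Let $(X,B)$ be a klt pair of dimension $d$, and let $S\subsetneq X$ be a subvariety with generic point $\eta$. Then $\mld_\eta(X,B)$ is the least log discrepancy of a prime divisor with centre equal to $S$. We use two results.
\begin{enumerate}
\item For a general closed point $x\in S$, we have $\mld_x(X,B)=\mld_\eta(X,B)+\dim S$ \cite[Proposition 2.1]{Am}.
\item The function $x\mapsto\mld_x(X,B)$ on closed points is lower semicontinuous, and hence is at most $d$ \cite[Theorem 1.1 and Corollary 1.4]{L}.
\end{enumerate}

\subsection{Arc spaces}\label{ss-arcs}
Let $W$ be a smooth variety of dimension $d$. Denote its space of $m$-jets by $W_m$, its arc space by $W_\infty$, and the truncation maps by $\psi_m\colon W_\infty\to W_m$ and $\pi_m\colon W_{m+1}\to W_m$. Each $\pi_m$ is a Zariski locally trivial $\mathbb A^d$-bundle.

A \emph{closed cylinder} is a set $C=\psi_m^{-1}S$ with $S\subseteq W_m$ closed. Its codimension is that of $S$ in $W_m$, and it is irreducible iff $S$ is. For an ideal sheaf $\mathcal I$ and $p\in\N$, the set ${\rm Cont}^{\ge p}(\mathcal I)$ of arcs along which $\mathcal I$ has order at least $p$ is a closed cylinder.

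We use the following facts from \cite[\S2]{ELM}; see also \cite{dFEI}.
\begin{enumerate}
\item An irreducible closed cylinder $C$ defines a valuation $\val_C$ such that, for every non-zero $\mathcal I$,
\[
\val_C(\mathcal I)\ge p\iff C\subseteq {\rm Cont}^{\ge p}(\mathcal I).
\]
It is trivial if $C$ dominates $W$, and divisorial otherwise. In both cases
\[
a(\val_C,W,0)\le\codim C.
\]
\item For each prime divisor $E$ over $W$, there is an irreducible closed cylinder $C_E$ with $\val_{C_E}=\ord_E$ and $\codim C_E=a(E,W,0)$.
\end{enumerate}

\subsection{Cycles}\label{ss-cycles}
Let $Y$ be a reduced quasi-projective scheme and $s\ge0$ an integer. Let $N_s(Y)$ be the subspace of the Borel--Moore homology group $H_{2s}^{BM}(Y(\C),\Q)$ spanned by the classes of $s$-dimensional closed subvarieties \cite[\S19.1]{F}. It has finite dimension.

\begin{lem}\label{l-cycles}
Let $Y$ be projective, $T\subseteq Y$ closed, and $U=Y\setminus T$. The restriction map $N_s(Y)\to N_s(U)$ is surjective. It is injective iff $\dim T<s$, where the empty set has negative dimension.
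\end{lem}
\begin{proof}
Surjectivity follows by taking closures of subvarieties of $U$. If $\dim T<s$, then $H_{2s}^{BM}(T(\C),\Q)=0$, and the localisation sequence gives injectivity. If $\dim T\ge s$, then $T$ contains an $s$-dimensional subvariety. Its class restricts to zero on $U$. It is non-zero on $Y$ because it has positive degree with respect to an ample divisor.
\end{proof}

\section{\bf Limits of divisorial valuations}

In this section we prove Theorem \ref{t-limit}.

\begin{lem}\label{l-noetherian}
Let $S_1,S_2,\dots$ be irreducible closed subsets of a variety $Y$. After passing to a subsequence, there is an irreducible closed set $\Gamma\subseteq Y$ such that for every closed $T\subseteq Y$:
\begin{itemize}
\item if $\Gamma\subseteq T$, then $S_k\subseteq T$ for all $k$, and
\item if $\Gamma\not\subseteq T$, then $S_k\subseteq T$ for only finitely many $k$.
\end{itemize}
\end{lem}
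\begin{proof}
Among the closed sets which contain $S_k$ for infinitely many $k$, choose a minimal one $\Gamma$. It is irreducible because the $S_k$ are. Discard the $S_k$ which are not contained in $\Gamma$. The first property is then clear. The second follows from minimality, applied to $\Gamma\cap T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-limit}]
\emph{Step 1.}
Let $W\to X$ be a log resolution of $(X,B)$. By Lemma \ref{l-discrete}, the integers $a(E_k,W,0)$ are bounded. Passing to a subsequence, we can assume that they are all equal to an integer $c$.

Let $C_k=C_{E_k}$ be the cylinder of \ref{ss-arcs}(2). The $C_k$ are distinct and have codimension $c$. Let $S_{k,m}$ be the closure of $\psi_m(C_k)$ in $W_m$. It is irreducible, and its codimension is at most $c$ because $C_k\subseteq\psi_m^{-1}S_{k,m}$.

Apply Lemma \ref{l-noetherian} successively for $m=0,1,2,\dots$ and take the diagonal subsequence. We get irreducible closed sets $\Gamma_m\subseteq W_m$ such that for every closed $T\subseteq W_m$,
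\[
\begin{cases}
S_{k,m}\subseteq T \ \text{ for } k\gg0 & \text{if } \Gamma_m\subseteq T,\\
S_{k,m}\not\subseteq T \ \text{ for } k\gg0 & \text{if } \Gamma_m\not\subseteq T.
\end{cases}
\tag{$\dagger$}
\]
In particular, $\Gamma_m$ contains $S_{k,m}$ for $k\gg0$, so $\codim\Gamma_m\le c$.

\emph{Step 2.}
We show that the $\Gamma_m$ define a cylinder. The closed set $\pi_m^{-1}\Gamma_m$ contains $S_{k,m+1}$ for $k\gg0$. By $(\dagger)$, it contains $\Gamma_{m+1}$. So the numbers $\codim\Gamma_m$ are non-decreasing and bounded by $c$, hence they are constant for $m\ge m_0$, say. Since $\pi_m^{-1}\Gamma_m$ is irreducible, we get $\Gamma_{m+1}=\pi_m^{-1}\Gamma_m$ for $m\ge m_0$.

Thus $\Gamma:=\psi_m^{-1}\Gamma_m$ is an irreducible closed cylinder which does not depend on $m\ge m_0$. Any closed cylinder $T$ can be defined at a level $m\ge m_0$. So $(\dagger)$ shows that
\[
C_k\subseteq T\iff \Gamma\subseteq T \qquad\text{for } k\gg0, \tag{$\ddagger$}
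\]
where the bound on $k$ depends on $T$.

Taking $T=\Gamma$ gives $C_k\subseteq\Gamma$ for $k\gg0$. At most one $C_k$ is equal to $\Gamma$, so $\codim\Gamma\le c-1$.

\emph{Step 3.}
Put $w=\val_\Gamma$ and $e=c-a(w,W,0)$. Then $e$ is an integer, and by \ref{ss-arcs}(1),
\[
e\ge c-\codim\Gamma\ge1.
\]

Let $\mathcal I\neq0$ be an ideal sheaf on $W$, and let $p=w(\mathcal I)$. Applying $(\ddagger)$ to ${\rm Cont}^{\ge p}(\mathcal I)$ and ${\rm Cont}^{\ge p+1}(\mathcal I)$ gives $\ord_{E_k}(\mathcal I)=p$ for $k\gg0$.

Now let $\phi\in\C(X)^*$. Since $W$ is smooth, the divisors of zeros and poles of $\phi$ are Cartier. Applying the previous paragraph to their ideal sheaves gives $\ord_{E_k}(\phi)=w(\phi)$ for $k\gg0$. So the hypothesis of Lemma \ref{l-functions} holds.

\emph{Step 4.}
Let $(X',B')$ and $Z$ be as in the theorem. Take a common resolution $g\colon Y\to W$ and $h\colon Y\to X'$. With compatible choices of canonical divisors, put
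\[
D=g^*K_W-h^*(K_{X'}+B').
\]
For every divisorial or trivial valuation $v$,
\[
a(v,X',B')=a(v,W,0)+v(D).
\]
By Lemma \ref{l-functions}, $\ord_{E_k}(D)=w(D)$ for $k\gg0$. Therefore
\[
a(E_k,X',B')-a(w,X',B')=c-a(w,W,0)=e
\]
for $k\gg0$, which proves (1). The same lemma gives $\ord_{E_k}(\mathcal I_Z)=w(\mathcal I_Z)$ for $k\gg0$, which proves (2).
\end{proof}

\section{\bf Log discrepancies along a sequence of flips}

The next proposition replaces the ACC hypothesis. It uses neither the ACC nor lower semicontinuity.

\begin{prop}\label{p-finite}
Assume that $(*)$ is infinite and that $a<\infty$. Choose $i_0$ so that $a_i>a-1$ for all $i\ge i_0$. Let $\cF$ be the set of prime divisors $F$ which are flipped at some step $i\ge i_0$ with $A_i(F)<a$. Then $\cF$ is finite.
\end{prop}
\begin{proof}
\emph{Step 1.}
Assume not. Then there are distinct prime divisors $E_k$ and indices $i_k\ge i_0$ such that $E_k$ is flipped at step $i_k$ and $A_{i_k}(E_k)<a$. Log discrepancies do not decrease along $(*)$, so $A_1(E_k)<a$.

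Apply Theorem \ref{t-limit} to $(X_1,B_1)$. After passing to a subsequence, we get $w$ and $e\ge1$ such that for each fixed $j$ and all $k\gg0$:
\begin{itemize}
\item $A_j(E_k)=A_j(w)+e$, and
\item $E_k$ is flipped at step $j$ iff $w$ is flipped at step $j$.
\end{itemize}

\emph{Step 2.}
We show that $i_k\to\infty$. If not, there is an $i\ge i_0$ with $i_k=i$ for infinitely many $k$. Taking such a $k$ large, we see that $w$ is flipped at step $i$. Thus
\[
a_i\le A_i(w)=A_i(E_k)-e<a-1,
\]
which contradicts the choice of $i_0$.

\emph{Step 3.}
We show that $w$ is not flipped at any step $j\ge i_0$. Fix such a $j$. By Step 2, we can take $k$ so large that $i_k\ge j$ and $A_j(E_k)=A_j(w)+e$. Then
\[
A_j(w)+e=A_j(E_k)\le A_{i_k}(E_k)<a.
\]
So $A_j(w)<a-1<a_j$, hence $w$ is not flipped at step $j$.

It follows that $A_j(w)$ is constant for $j\ge i_0$. Therefore
\[
b:=A_j(w)+e
\]
does not depend on $j\ge i_0$, and the last displayed inequality shows that $b<a$.

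\emph{Step 4.}
Since $b<a=\liminf a_i$, there is a $j\ge i_0$ such that $a_l>b$ for all $l\ge j$. Fix this $j$. Take $k$ so large that $i_k\ge j$ and $A_j(E_k)=b$.

Let $l$ be the first step with $l\ge j$ at which $E_k$ is flipped. It exists because $E_k$ is flipped at step $i_k$. The log discrepancy of $E_k$ does not change between $X_j$ and $X_l$, so
\[
b=A_j(E_k)=A_l(E_k)\ge a_l>b.
\]
This is a contradiction.
\end{proof}

\section{\bf Infinite sequences of flips}

In this section we prove Theorem \ref{t-main} and its corollaries.

\subsection{Shokurov's argument}
The following is the part of the proof in \cite{S} which does not need the ACC.

\begin{prop}\label{p-below}
Assume that $(*)$ is infinite. Then $a\le d=\dim X_1$, and $a_i<a$ for infinitely many $i$.
\end{prop}
\begin{proof}
\emph{Step 1.}
For a closed point $x\in Z_i$, we have $a_i\le\mld_x(X_i,B_i)\le d$ by \ref{ss-mld}(2). So $a\le d$. Suppose that $a_i<a$ for only finitely many $i$. After truncating the sequence, we have $a_i\ge a$ for all $i$. We will derive a contradiction.

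\emph{Step 2.}
We show that $a_l=a$ for infinitely many $l$. Fix $j$. By Lemma \ref{l-discrete}, there is a $\delta>0$ such that no log discrepancy of $(X_j,B_j)$ lies in $(a,a+\delta)$. Choose $i\ge j$ with $a_i<a+\delta$, and a prime divisor $F$ which is flipped at step $i$ and has $A_i(F)=a_i$.

Let $l$ be the first step with $l\ge j$ at which $F$ is flipped. Then
\[
a\le a_l\le A_l(F)=A_j(F)\le A_i(F)<a+\delta.
\]
By the choice of $\delta$, we have $A_j(F)=a$, hence $a_l=a$.

Consequently there is an integer $s\ge0$ with the following property. For infinitely many $l$, some prime divisor $F$ with $A_l(F)=a$ has an $s$-dimensional centre $S_l\subseteq Z_l$.

\emph{Step 3.}
By \ref{ss-mld}(2), the closed points $x\in X_i$ with
\[
\mld_x(X_i,B_i)\le a+s
\]
are the closed points of a closed subset $Y_i\subseteq X_i$. Let $Z_i^+\subset X_{i+1}$ be the flipped locus. The flip induces an isomorphism
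\[
U_i:=Y_i\setminus Z_i\simeq Y_{i+1}\setminus Z_i^+.
\]

For $l$ as at the end of Step 2, the general closed points of $S_l$ lie in $Y_l$ by \ref{ss-mld}(1). So $S_l\subseteq Y_l\cap Z_l$, and $\dim (Y_l\cap Z_l)\ge s$.

On the other hand, $\dim(Y_{i+1}\cap Z_i^+)<s$ for every $i$. Indeed, let $S\subseteq Y_{i+1}\cap Z_i^+$ be a subvariety with generic point $\eta$, and let $F$ compute $\mld_\eta(X_{i+1},B_{i+1})$. Then $F$ is flipped at step $i$, by \ref{ss-flips}. Using \ref{ss-mld}(1) we get
\[
a+s-\dim S\ge A_{i+1}(F)>A_i(F)\ge a_i\ge a,
\]
so $\dim S<s$.

\emph{Step 4.}
By Step 3 and Lemma \ref{l-cycles}, the map $N_s(Y_{i+1})\to N_s(U_i)$ is an isomorphism for every $i$. The map $N_s(Y_i)\to N_s(U_i)$ is surjective for every $i$, and it fails to be injective for infinitely many $i$. So the non-negative integers $\dim N_s(Y_i)$ never increase and drop infinitely often. This is impossible.
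\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Proposition \ref{p-below}, $a\le d$. Let $i_0$ and $\cF$ be as in Proposition \ref{p-finite}. Then $\cF$ is finite and (1) holds.

By Proposition \ref{p-below} again, there are infinitely many $i\ge i_0$ with $a_i<a$. For each of them, choose a prime divisor which is flipped at step $i$ and has log discrepancy $a_i$. It belongs to $\cF$. So one divisor $E\in\cF$ is chosen for all $i$ in an infinite set $I$. This gives (2).

Since $E$ is flipped at every step $i\in I$, the numbers $A_i(E)=a_i$, $i\in I$, are strictly increasing. They are less than $a$, so their limit is at most $a$. The limit is at least $a$ because $a=\liminf a_i$. This gives (3).
\end{proof}

We record a consequence for use in the corollaries. For $i\in I$, let $\eta_i$ be the generic point of the centre of $E$ on $X_i$. Every divisor with this centre is flipped at step $i$, so its log discrepancy is at least $a_i=A_i(E)$. Therefore
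\[
\mld_{\eta_i}(X_i,B_i)=A_i(E)\qquad\text{for } i\in I. \tag{$**$}
\]

\begin{proof}[Proof of Corollary \ref{c-criteria}]
Assume that $(*)$ is infinite, and take $E$ and $I$ as in Theorem \ref{t-main}. The sequence $A_i(E)$ is non-decreasing and is less than $a$ on the infinite set $I$. So $A_i(E)<a\le d$ for all $i$, and $E$ must satisfy one of the four conditions. We exclude each in turn.

Condition (1) fails because $I$ is infinite.

Under condition (2), there is an $r\in\N$ such that $rA_i(E)\in\Z$ for all $i$. This is impossible, as the $A_i(E)$ are bounded and take infinitely many values.

Condition (3) implies condition (2). Indeed, choose $n$ so that $nB_1$ is integral. Then $n(K_{X_i}+B_i)$ is a $\Q$-Cartier Weil divisor. By \cite[Corollary 1.4]{XZ}, its Cartier index at $x_i$ is at most $d^d$ divided by the normalised volume of $x_i\in(X_i,B_i)$. This also bounds its index at the generic point of the centre of $E$.

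Finally assume condition (4). For large $i\in I$, the point $\eta_i$ has codimension exactly two, as $Z_i$ contains no divisor. After cutting by $d-2$ general hyperplanes, $(**)$ shows that $A_i(E)$ is the minimal log discrepancy of a surface pair at a closed point. The coefficients of these surface pairs belong to the finite set of coefficients of $B_1$. The $A_i(E)$, $i\in I$, are strictly increasing, which contradicts the ACC for minimal log discrepancies in dimension two \cite{Al}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-weak-acc}]
Assume that $(*)$ is an infinite sequence of flips in dimension $d$. Consider the pairs $(X_i,B_i)$ and the points $\eta_i$, for large $i\in I$. The coefficients of $B_i$ are those of $B_1$. By $(**)$ and Theorem \ref{t-main}(3), the numbers $\mld_{\eta_i}(X_i,B_i)$ are strictly increasing with limit $a$. By Theorem \ref{t-main}(1), at most $|\cF|$ prime divisors with centre $\overline{\{\eta_i\}}$ have log discrepancy less than $a$. This is a sequence of the kind excluded by the hypothesis.
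\end{proof}

\end{document}
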